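\documentclass[11pt, a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[bookmarks]{hyperref}
\usepackage{indentfirst}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{result}{Theorem}
\renewcommand{\theresult}{\Alph{result}}

\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\op}{\operatorname}
\newcommand{\ce}[2]{\op{C}_{#1}(#2)}
\newcommand{\ze}[1]{\op{Z}(#1)}
\newcommand{\fit}[1]{\op{F}(#1)}
\newcommand{\irr}{\op{Irr}}
\newcommand{\gal}{\op{Gal}}
\newcommand{\aut}{\op{Aut}}
\newcommand{\alt}{\op{Alt}}
\newcommand{\sym}{\op{Sym}}
\newcommand{\cd}{\op{cd}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}

\title{On Huppert's $\rho$-$\sigma$ problem for irreducible characters with values in a given field}
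\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The number of primes dividing the irreducible character degrees of a finite group is linearly bounded in terms of the largest number of primes dividing a single degree.

We determine the fields $\FF$ for which this remains true when only the $\FF$-valued characters are considered. If $\FF$ contains a primitive $q$-th root of unity for every prime $q$, a linear bound holds for all finite groups. For any other field there is no bound at all, even for metabelian groups. In particular, the real and the rational versions of Huppert's $\rho$-$\sigma$ problem have a negative answer.
\end{abstract}

\section{Introduction}

A recurring theme in character theory is that a group cannot have many primes in its character degrees unless many of them occur together. Let $\rho(G)$ be the set of primes dividing the degree of some irreducible character of a finite group $G$, and let $\sigma(G)$ be the largest number of primes dividing one such degree. Huppert's $\rho$-$\sigma$ problem asks to bound $\abs{\rho(G)}$ in terms of $\sigma(G)$. For arbitrary finite groups, a bound was found in \cite{Moreto}, and the linear bound $\abs{\rho(G)} \leq 7\sigma(G)$ in \cite{Casolo-Dolfi}. Sharper bounds for solvable groups, and for groups with trivial Fitting subgroup, are proved in \cite{Akhlaghi-Dolfi-Pacifici}.

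Several theorems on character degrees survive if one looks only at the characters with values in a small field. For instance, it is shown in \cite{Dolfi-Navarro-Tiep} that the prime graph on the degrees of the real-valued irreducible characters has at most three connected components, as the ordinary degree graph does. The non-solvable groups whose real degrees are all prime powers are studied in \cite{Bonazzi}, and versions of the It\^o--Michler Theorem for real and for $p$-rational characters can be found in \cite{Dolfi-Navarro-Tiep} and \cite{Dolfi-Tiep-Zeng}.

It is then natural to consider Huppert's problem over a subfield $\FF$ of $\CC$. Let $\cd_{\FF}(G)$ be the set of the degrees of the $\FF$-valued irreducible characters of $G$ and, writing $\pi(d)$ for the set of prime divisors of $d$, let
$$ \rho_{\FF}(G) = \bigcup_{d \in \cd_{\FF}(G)} \pi(d), \qquad \sigma_{\FF}(G) = \max_{d \in \cd_{\FF}(G)} \abs{\pi(d)}. $$
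Is $\abs{\rho_{\FF}(G)}$ bounded in terms of $\sigma_{\FF}(G)$? Since both numbers may drop when the field gets smaller, the answer does not follow from the one for $\CC$. To our knowledge it was not known even for $\FF = \RR$. We give the answer for every field.

\begin{result}
\label{result:fields}
There exists an absolute constant $c$ such that, for any subfield $\FF$ of $\CC$, the following are equivalent.
\begin{itemize}
\item[a)] $\FF$ contains a primitive $q$-th root of unity for every prime $q$;
\item[b)] $\abs{\rho_{\FF}(G)} \leq 18\,\sigma_{\FF}(G) + c$ for every finite group $G$;
\item[c)] there is a function $f$ such that $\abs{\rho_{\FF}(G)} \leq f(\sigma_{\FF}(G))$ for every finite metabelian group $G$.
\end{itemize}
\end{result}

Thus, there is a smallest field over which Huppert's problem has a positive solution, namely
$$ \KK = \QQ(\zeta_q \mid q \text{ prime}), $$
where $\zeta_n$ denotes a primitive $n$-th root of unity. A character is $\KK$-valued precisely when its conductor is squarefree. We do not claim that the coefficient $18$ is optimal, and we do not compute $c$; for $\FF=\CC$, the bounds quoted above are better.

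For the fields not containing $\KK$, the failure of the bound comes from the fact that the degrees can be prescribed with great freedom.

\begin{result}
\label{result:degrees}
Let $q$ be an odd prime.
\begin{itemize}
\item[a)] Let $\FF$ be a subfield of $\CC$ such that $n = \abs{\FF(\zeta_q):\FF} > 1$, and let $p$ be a prime divisor of $n$. Let $d_1, \dots, d_k$ be positive multiples of $n$ which are coprime to $q$ and have pairwise distinct $p$-parts. Then, $\cd_{\FF}(G) = \{1, d_1, \dots, d_k\}$ for some finite metabelian group $G$.
\item[b)] Let $m_1, \dots, m_k$ be odd positive divisors of $q-1$. Then,
$$ \cd_{\RR}(G) = \{1,\ 2m_1,\ 2qm_2,\ \dots,\ 2q^{k-1}m_k\} $$
for some finite solvable group $G$ with Sylow $2$-subgroups of order $2$.
\end{itemize}
\end{result}

By part a), the set $\{1, 2m_1, 4m_2, \dots, 2^km_k\}$ is the set of the real degrees of a metabelian group for any odd positive integers $m_1, \dots, m_k$. Hence, $\abs{\rho_{\RR}(G)}$ is unbounded already when $\sigma_{\RR}(G)=2$. Moreover, every graph on a finite set of odd primes is obtained by removing the vertex $2$ from the real degree graph of a metabelian group: it is enough to take as the $m_i$ the vertices and the products of two adjacent vertices. This should be compared with P\'alfy's theorem \cite{Palfy}, by which the ordinary degree graph of a solvable group has an edge among any three vertices. Part b) shows that a real $\rho$-$\sigma$ inequality cannot be recovered by bounding the Sylow $2$-subgroups.

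The positive part of Theorem~\ref{result:fields} depends on the Classification of finite simple groups. As in \cite{Moreto} and \cite{Casolo-Dolfi}, we treat separately the primes coming from solvable sections, from simple groups and from permutation actions. The additional difficulty is that the values of a character have to be controlled each time we pass from a normal subgroup to the whole group. This leads to the following definition. If $S$ is a non-abelian simple group, we call $\theta \in \irr(S)$ \emph{admissible} if it extends to a $\KK$-valued character of its inertia group $I_{\aut(S)}(\theta)$.

\begin{result}
\label{result:simple}
With finitely many exceptions, a simple group $S$ of Lie type has admissible characters $\theta_0, \theta_1, \theta_2$ such that, for every prime $p>5$,
\begin{itemize}
\item[a)] if $p$ divides $\abs{S}$, then $p$ divides $\theta_0(1)\theta_1(1)\theta_2(1)$;
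\item[b)] if $p$ does not divide $\abs{S}$, then $p$ does not divide $\abs{I_{\aut(S)}(\theta_1)}$.
\end{itemize}
\end{result}

Results of this kind, without the condition on the values, appear in \cite{Moreto-Tiep}, and we choose our semisimple elements in the same way.

\section{Preliminary results}

All groups are finite, and we write $\pi(G)$ for $\pi(\abs{G})$. We use the standard results of Clifford theory as presented in \cite{Isaacs}. A character of a subgroup of $G$ is $\FF$-valued if and only if it is fixed by $\gal(\FF(\zeta_{\abs{G}})/\FF)$. Notice also that $\sigma_{\FF}(G/N) \leq \sigma_{\FF}(G)$ for every $N \lhd G$.

Our first lemma will be used both to prove the bound and to compute the examples.

\begin{lemma}
\label{lemma:split}
Let $G = V \rtimes H$, with $V$ abelian, and let $\lambda \in \irr(V)$. Some $\FF$-valued irreducible character of $G$ lies over $\lambda$ if and only if $\lambda^{\tau}$ is $H$-conjugate to $\lambda$ for every $\tau \in \gal(\FF(\zeta_{\abs{G}})/\FF)$. In this case, $\abs{G:I_G(\lambda)} \in \cd_{\FF}(G)$.
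\end{lemma}

\begin{proof}
If $\chi$ is $\FF$-valued and lies over $\lambda$, it also lies over each $\lambda^{\tau}$, so the condition is necessary by Clifford's Theorem.

Define a linear character $\hat{\lambda}$ of $I_G(\lambda) = V \rtimes I_H(\lambda)$ by $\hat{\lambda}(vh) = \lambda(v)$. Then, $\chi_{\lambda} = \hat{\lambda}^G$ is irreducible of degree $\abs{G:I_G(\lambda)}$. It depends only on the $H$-orbit of $\lambda$, and $(\chi_{\lambda})^{\tau} = \chi_{\lambda^{\tau}}$. Hence, it is $\FF$-valued whenever the condition holds.
\end{proof}

We next deal with normal Sylow subgroups. The proof combines a count of Galois orbits with the uniqueness of canonical extensions; for these arguments in the case of a single automorphism, see \cite[Proposition~2.3 and Lemma~2.4]{Grittini}.

\begin{lemma}
\label{lemma:normal_Sylow}
Suppose that $\KK \subseteq \FF$. Then, at most $\sigma_{\FF}(G)$ of the primes in $\rho_{\FF}(G)$ do not divide $\abs{G:\fit{G}}$.
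\end{lemma}

\begin{proof}
Let $\pi$ be the set of these primes. For $p \in \pi$, the group $G$ has a normal Sylow $p$-subgroup $P$, and $p \mid \chi(1)$ for some $\FF$-valued $\chi \in \irr(G)$. The irreducible constituents of $\chi_P$ are non-linear, by \cite[Corollary~11.29]{Isaacs}, and their number divides $\abs{G:P}$. They are permuted by $\gal(\FF(\zeta_{\abs{P}})/\FF)$, which is a $p$-group because $\zeta_p \in \FF$. Thus, one of them, say $\theta_p$, is $\FF$-valued.

The product $\theta$ of the characters $\theta_p$, for $p \in \pi$, is an $\FF$-valued irreducible character of the normal Hall $\pi$-subgroup of $G$. By \cite[Corollary~8.16]{Isaacs}, it has a unique extension $\hat{\theta}$ to $I_G(\theta)$ with $o(\hat{\theta}) = o(\theta)$. The uniqueness forces $\hat{\theta}$ to be $\FF$-valued. Therefore, $\hat{\theta}^G$ is an $\FF$-valued irreducible character whose degree is divisible by all the primes in $\pi$.
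\end{proof}

For the rest of the solvable radical we need an orbit theorem. We denote by $\op{F}_i(G)$ the terms of the ascending Fitting series of $G$, with $\op{F}_0(G)=1$.

\begin{theorem}[{\cite[Theorem~E]{Moreto-Wolf}}]
\label{theorem:orbit}
Let $W$ be a finite, faithful and completely reducible module, possibly of mixed characteristic, for a solvable group $H$. Then, $\ce{H}{w} \leq \op{F}_9(H)$ for some $w \in W$.
\end{theorem}

\begin{proposition}
\label{proposition:radical}
If $R$ is the solvable radical of $G$, then $\abs{\pi(R/\fit{G})} \leq 10\,\sigma_{\KK}(G)$.
\end{proposition}

\begin{proof}
Write $F_i = \op{F}_i(G)$ and $V = F_1/\Phi(G)$. By the theorems of Gasch\"utz (see \cite[III.4]{Huppert}), $V$ is the Fitting subgroup of $G/\Phi(G)$, it is a direct product of abelian minimal normal subgroups, and it is complemented. Since $V$ has squarefree exponent, all its irreducible characters are $\KK$-valued. Hence, Lemma~\ref{lemma:split} shows that $\cd_{\KK}(G)$ contains the length of every $G$-orbit on $W = \irr(V)$. This length is a multiple of the length of the orbits of any normal subgroup of $G$ on it.

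As $V$ is also the Fitting subgroup of the solvable group $R/\Phi(G)$, the group $R/F_1$ acts faithfully on $W$. The action is completely reducible by Clifford's Theorem. By Theorem~\ref{theorem:orbit}, $I_R(\lambda) \leq F_{10}$ for some $\lambda \in W$, and so $\abs{\pi(R/F_{10})} \leq \sigma_{\KK}(G)$.

Now write $W$ as a direct sum of irreducible $G$-modules, and choose $\mu \in W$ with a non-trivial component in each summand. Let $Q$ be a non-trivial Sylow subgroup of $F_2/F_1$, so that $Q \lhd G/F_1$. If $Q$ fixed $\mu$, its fixed points in each summand would form a non-zero $G$-submodule, and $Q$ would act trivially on $W$. Thus, $Q$ moves $\mu$, and we obtain $\abs{\pi(F_2/F_1)} \leq \sigma_{\KK}(G)$.

The last inequality, applied to $G/F_{i-1}$, gives $\abs{\pi(F_{i+1}/F_i)} \leq \sigma_{\KK}(G)$ for $1 \leq i \leq 9$. We conclude by adding the ten bounds.
\end{proof}

We also need a fact on permutation groups. It rests on the following theorem, which refines \cite{Cameron-Neumann-Saxl}.

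\begin{theorem}[\cite{Cameron}]
\label{theorem:subsets}
There exists $n_0$ such that, if a primitive permutation group of degree $n > n_0$ does not contain $\alt(n)$, then more than half of the subsets of its domain have trivial setwise stabilizer.
\end{theorem}

The passage to imprimitive groups is by a well-known induction on blocks; see for instance \cite{Dolfi}.

\begin{lemma}
\label{lemma:subsets}
Let $m \geq n_0$, and let $X \leq \sym(\Omega)$, with $\Omega \neq \emptyset$, have no section isomorphic to $\alt(n)$ for $n>m$. Then, there exist two subsets of $\Omega$, lying in different $X$-orbits, whose stabilizers have order divisible by no prime larger than $m$.
\end{lemma}

\begin{proof}
We use induction on $\abs{\Omega}$. If $\abs{\Omega}=1$, we take $\emptyset$ and $\Omega$. If $\Omega$ is the disjoint union of two non-empty invariant subsets, let $\Delta_1, \Delta_1'$ and $\Delta_2, \Delta_2'$ be given by induction for the groups induced on them. Then, $\Delta_1 \cup \Delta_2$ and $\Delta_1' \cup \Delta_2$ are as required.

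Suppose now that $X$ is transitive and $\abs{\Omega}>1$. Let $\Sigma$ be a system of $n \geq 2$ blocks, possibly singletons, on which $X$ induces a primitive group $\bar{X}$. There exists $\Lambda \subseteq \Sigma$, with $\abs{\Lambda} \neq n/2$, such that no prime larger than $m$ divides $\abs{\bar{X}_{\Lambda}}$. Indeed, if $n \leq m$ we take $\Lambda = \emptyset$. If $n>m$ we use Theorem~\ref{theorem:subsets}, since at most half of the subsets of $\Sigma$ have size $n/2$.

Fix $B \in \Sigma$, and let $\Delta, \Delta' \subseteq B$ be given by induction for the group $Y$ induced on $B$ by its stabilizer. For each $C \in \Sigma$, choose $x_C \in X$ mapping $B$ to $C$. For $\Theta \subseteq \Sigma$, let
$$ \Delta(\Theta) = \bigcup_{C \in \Theta} \Delta^{x_C} \ \cup \bigcup_{C \notin \Theta} (\Delta')^{x_C}. $$
Since $\Delta$ and $\Delta'$ lie in different $Y$-orbits, an element of $X$ which maps $\Delta(\Theta)$ to $\Delta(\Theta')$ must map $\Theta$ to $\Theta'$. Hence, $\Delta(\Lambda)$ and $\Delta(\Sigma \setminus \Lambda)$ lie in different $X$-orbits. The stabilizer of either set induces on $\Sigma$ a subgroup of $\bar{X}_{\Lambda}$, and the kernel of this action embeds in a direct product of copies of $Y_{\Delta}$ and $Y_{\Delta'}$. So no prime larger than $m$ divides its order.
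\end{proof}

\section{Simple groups}

In this section we prove Theorem~\ref{result:simple}, and then we apply it to groups with trivial solvable radical. We refer to \cite{Carter} and \cite{Geck-Malle} for Deligne--Lusztig theory, and to \cite[Sections~2.5 and~4.9]{GLS} for automorphisms.

Let $S$ be a simple group of Lie type in characteristic $\ell$, with field parameter $q = \ell^f$. For the Suzuki and Ree groups, $q$ is the order of the defining field, so that $f$ is odd. Leaving out finitely many groups, we can assume that $S$ is the derived subgroup of $\tilde{S} = \mathbf{G}^F$, where $\mathbf{G}$ is simple of adjoint type and $F$ is a Steinberg map, and that $\aut(S) = \tilde{S} \rtimes D$, where $D$ is generated by the standard graph and field automorphisms.

Let $L$ be the finite group of simply connected type dual to $\tilde{S}$. Then, $\abs{L} = \abs{\tilde{S}}$ and $\pi(L) = \pi(S)$. The set $\irr(\tilde{S})$ is partitioned into Lusztig series $\mathcal{E}(s)$, indexed by the classes of semisimple elements $s \in L$. The series $\mathcal{E}(s)$ consists of the constituents of certain Deligne--Lusztig characters $R_{\mathbf{T}}(\lambda)$, with $o(\lambda) = o(s)$. The characters of the abelian group $\tilde{S}/S$ are indexed by the elements $z \in \ze{L}$, and multiplication by the one indexed by $z$ maps $\mathcal{E}(s)$ to $\mathcal{E}(sz)$.

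Since $\mathbf{G}$ has connected centre, the Gelfand--Graev character $\Gamma$ of $\tilde{S}$ has exactly one irreducible constituent $\gamma_s$ in each series $\mathcal{E}(s)$. It occurs with multiplicity one, and
\begin{equation}
\label{equation:degree}
\gamma_s(1) = \abs{L:\ce{L}{s}}_{\ell'} \, \abs{\ce{L}{s}}_{\ell};
\end{equation}
see \cite[Chapter~8]{Carter}. The next proof uses the extension of $\Gamma$ to $\aut(S)$, a technique which can be found in \cite{Spath}.

\begin{lemma}
\label{lemma:regular}
Suppose that $s=1$, or that the order of $s \in L$ is a prime not dividing $\ell\abs{\ze{L}}$. Then, the restriction of $\gamma_s$ to $S$ is irreducible and admissible.
\end{lemma}

\begin{proof}
Let $\theta = (\gamma_s)_S$. If $1 \neq z \in \ze{L}$, then $o(sz) \neq o(s)$. Hence, no non-principal character of $\tilde{S}/S$ fixes $\gamma_s$ by multiplication, and $\theta$ is irreducible.

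Let $A = I_{\aut(S)}(\theta)$, which contains $\tilde{S}$. For $a \in A$, the character $\gamma_s^a$ is the product of $\gamma_s$ with a character of $\tilde{S}/S$, indexed by some $z \in \ze{L}$. On the other hand, automorphisms permute the characters $R_{\mathbf{T}}(\lambda)$ without changing the order of $\lambda$. Thus, $o(sz)=o(s)$ and $z=1$. This shows that $\gamma_s$ is $A$-invariant.

Recall that $\Gamma = \psi^{\tilde{S}}$, where $\psi$ is any non-degenerate linear character of the standard Sylow $\ell$-subgroup $U$. The quotient of $U$ corresponding to the simple roots is a direct product of additive groups of finite fields, one for each $F$-orbit of simple roots. The group $D$ acts on it by permuting the factors and applying field automorphisms. Composing the sum of the traces to the prime field with a faithful character of $\mathbb{Z}/\ell\mathbb{Z}$, we obtain a $D$-invariant choice of $\psi$, of order $\ell$. Extend $\psi$ to $U \rtimes D$, trivially on $D$, and induce to $\aut(S)$. The resulting character $\hat{\Gamma}$ extends $\Gamma$ and has values in $\QQ(\zeta_{\ell}) \subseteq \KK$.

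A Galois automorphism $\tau$ maps $R_{\mathbf{T}}(\lambda)$ to $R_{\mathbf{T}}(\lambda^{\tau})$. If $\tau$ is trivial on $\KK$, it therefore stabilizes $\mathcal{E}(s)$. It also fixes $\Gamma$, so it fixes $\gamma_s$. Finally, since $\gamma_s$ is $A$-invariant and has multiplicity one in $\Gamma$, exactly one irreducible constituent of $\hat{\Gamma}_A$ lies over $\gamma_s$, and it is an extension of $\gamma_s$. Being unique, it is fixed by all such $\tau$.
\end{proof}

We now choose the semisimple elements. A prime $r$ is a \emph{primitive divisor} of $a^j-1$ if $a$ has order $j$ modulo $r$. By Zsigmondy's Theorem, such a prime exists for $a, j \geq 2$, unless $(a,j)=(2,6)$, or $j=2$ and $a+1$ is a power of $2$. We attach to $S$ the integers $e$ and $t$ of the following table, in which $\Phi_e$ is the $e$-th cyclotomic polynomial.

\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{lll}
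\hline
Type of $S$ & $e$ & $t$ \\
\hline
$A_{n-1}$, $n \geq 2$ & $n$ & $(q^n-1)/(q-1)$ \\
${}^2A_{n-1}$, $n \geq 3$ odd & $2n$ & $(q^n+1)/(q+1)$ \\
${}^2A_{n-1}$, $n \geq 4$ even & $2n-2$ & $q^{n-1}+1$ \\
$B_n$, $C_n$, $n \geq 2$; \ ${}^2D_n$, $n \geq 4$ & $2n$ & $q^n+1$ \\
$D_n$, $n \geq 4$ & $2n-2$ & $(q^{n-1}+1)(q+1)$ \\
$E_7$ & $18$ & $(q+1)\Phi_{18}(q)$ \\
$G_2$, ${}^3D_4$, $F_4$, $E_6$, ${}^2E_6$, $E_8$ & $6, 12, 12, 9, 18, 30$ & $\Phi_e(q)$ \\
${}^2B_2$, ${}^2G_2$, ${}^2F_4$ & $4, 6, 12$ & $\Phi_e(q)$ \\
\hline
\end{tabular}
\end{center}

\begin{lemma}
\label{lemma:tori}
With this notation, the following hold.
\begin{itemize}
\item[a)] If the order of $x \in L$ is a primitive divisor of $q^e-1$, then $\abs{\ce{L}{x}}$ divides $t$.
\item[b)] If a prime $p>5$ divides $t$ and is not a primitive divisor of $q^e-1$, then $p$ divides $\abs{L}/t$.
\item[c)] Some prime divisor of $\abs{L}$ does not divide $\ell t$, unless $S = \op{PSL}_2(q)$ for a Fermat prime $q$, or $S$ is one of finitely many other groups.
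\end{itemize}
\end{lemma}

\begin{proof}
a) These centralizers are well known; compare \cite[Section~2]{Moreto-Tiep}. In the classical types, $x$ has a single non-trivial irreducible constituent on the natural module. Its codimension is $2$ in type $D_n$ and at most $1$ otherwise, and the centralizer of $x$ is a maximal torus of order $t$. In the Suzuki and Ree groups, the centralizer is one of the two cyclic maximal tori whose orders have product $\Phi_e(q)$.

In the other exceptional types $o(x) \geq 7$, so the centralizer of $x$ in the algebraic group is a Levi subgroup whose connected centre contains $x$. This centre then contains a torus with order polynomial $\Phi_e$. Except in type $E_7$, that torus is already maximal. In type $E_7$ its centralizer is the Coxeter torus, of order $t$.

b) In the exceptional types, a non-primitive prime divisor of $\Phi_e(q)$ divides $e$, so it is at most $5$. Moreover, $q+1$ divides $\abs{L}/t$ in type $E_7$. In type $A_{n-1}$, the quotient $\abs{L}/t$ is divisible by $q^j-1$ for every $j<n$.

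In the remaining types, $t$ divides $(q^{e/2}+1)(q+1)$. Hence, $q$ has even order $2j<e$ modulo $p$, with $j \mid e/2$, and $p$ divides $q^j+1$. In the unitary types $j$ is odd, and $\abs{L}/t$ is divisible by $q^i - (-1)^i$ for $2 \leq i < e/2$. In types $B_n$, $C_n$ and ${}^2D_n$ it is divisible by $q^{2i}-1$ for $1 \leq i<n$, and in type $D_n$ for $2 \leq i \leq n-2$. In each case it is divisible by $q^j+1$.

c) In type $A_1$, we take an odd prime divisor of $q-1$. It exists unless $q=9$ or $q$ is a Fermat prime. In the Suzuki and Ree groups, we take any prime divisor of $q-1$. In types $A_2$ and ${}^2A_2$, we take a prime divisor of $q^2-1$ other than $3$, and in type $B_2 = C_2$ one other than $2$; these exist for $q>3$.

In type $A_{n-1}$, with $n \geq 4$ and $(q,n) \neq (2,7)$, we take a primitive divisor of $q^{n-1}-1$. In types ${}^2A_3$ and ${}^2A_4$, we take a primitive divisor of $q^4-1$. In all the other types, a primitive divisor of $q^3-1$ divides $\abs{L}$. It divides neither $\Phi_9(q)$ nor any number of the form $q^i+1$, so it does not divide $t$.
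\end{proof}

The last part of the following proof relies on the fact that a character of a torus, whose order is a suitable primitive divisor, is moved by field automorphisms. Arguments of this type are used in \cite{Moreto-Tiep} and in \cite[Section~3]{Grittini}.

\begin{proof}[Proof of Theorem~\ref{result:simple}]
Let $\theta_0 = (\gamma_1)_S$ be the Steinberg character. It is admissible by Lemma~\ref{lemma:regular}, and $\ell \mid \theta_0(1)$.

Suppose first that $S = \op{PSL}_2(q)$, where $q>5$ is a Fermat or a Mersenne prime. Let $\theta_1 = \theta_2$ be an irreducible character of degree $(q+1)/2$ or $(q-1)/2$, respectively. Its values lie in $\QQ(\zeta_q)$ and its inertia group in $\aut(S) = \op{PGL}_2(q)$ is $S$, so it is admissible. Its degree is divisible by every prime in $\pi(S) \setminus \{2,q\}$, and both a) and b) hold.

In the other cases, up to finitely many exceptions, there exists a primitive divisor $r_1$ of $\ell^{fe}-1$, and there exists a prime $r_2$ as in Lemma~\ref{lemma:tori}~c). For $i=1,2$, let $s_i \in L$ have order $r_i$. The prime $r_1$ is a primitive divisor of $q^e-1$ and it does not divide $\abs{\ze{L}}$. Neither does $r_2$, since $\ze{L} \leq \ce{L}{s_1}$ has order dividing $t$. Thus, $\theta_i = (\gamma_{s_i})_S$ is admissible by Lemma~\ref{lemma:regular}.

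Let $p>5$ be a prime divisor of $\abs{S}$, different from $\ell$. If $p$ is not a primitive divisor of $q^e-1$, then $p$ divides $\abs{L}/t$: this is clear if $p \nmid t$, and otherwise it is Lemma~\ref{lemma:tori}~b). Hence, $p \mid \theta_1(1)$ by Lemma~\ref{lemma:tori}~a) and \eqref{equation:degree}. If $p$ is a primitive divisor of $q^e-1$, no element of order $p$ commutes with $s_2$, because $r_2 \nmid t$. Hence, $p \mid \theta_2(1)$. This proves a).

Now let $p>5$ be a prime not dividing $\abs{S}$, and suppose that it divides the order of $I_{\aut(S)}(\theta_1) = \tilde{S} \rtimes I_D(\theta_1)$. Then, $p \mid f$ and $\theta_1$ is fixed by a field automorphism $\varphi$ of order $p$. As we saw in the proof of Lemma~\ref{lemma:regular}, $\varphi$ fixes $\gamma_{s_1}$.

Since the centralizer of $s_1$ is a torus, $\gamma_{s_1} = \pm R_{\mathbf{T}}(\lambda)$ for a pair $(\mathbf{T},\lambda)$ which is unique up to $\tilde{S}$-conjugacy, and $o(\lambda)=r_1$. The number of conjugates of the pair is coprime to $p$, so we can assume that it is fixed by $\varphi$. By coprime action on $\mathbf{T}^F$, it follows that $r_1$ divides $\abs{\ce{\tilde{S}}{\varphi}}$.

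However, $\ce{\tilde{S}}{\varphi}$ is a group of the same type as $\tilde{S}$, with field parameter $q_0 = \ell^{f/p}$. By the order formulas, each of its prime divisors other than $\ell$ divides $q_0^j-1$ for some $1 \leq j \leq 2e$. As $q_0$ has order $pe$ modulo $r_1$, this is a contradiction, and b) is proved.
\end{proof}

The reason for working with admissible characters is the following lemma.

\begin{lemma}
\label{lemma:socle}
Let $G$ have trivial solvable radical and socle $N = S_1 \times \dots \times S_k$, with each $S_i$ simple. Let $\eta = \eta_1 \otimes \dots \otimes \eta_k$, where each $\eta_i \in \irr(S_i)$ is admissible. Then, $\abs{G:I_G(\eta)}\,\eta(1) \in \cd_{\KK}(G)$.
\end{lemma}

\begin{proof}
We have $N \leq G \leq \aut(N)$. Divide the pairs $(S_i,\eta_i)$ into isomorphism classes. Then, $I_{\aut(N)}(\eta)$ is a direct product of groups $A \wr \sym(j)$, one for each class, where $j$ is the size of the class and $A = I_{\aut(S_i)}(\eta_i)$ for a pair in it.

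Let $M$ be a $\CC A$-module affording a $\KK$-valued extension of $\eta_i$. The values of the character of $A \wr \sym(j)$ on $M^{\otimes j}$ are products of values of that extension. Hence, $\eta$ has a $\KK$-valued extension to $I_{\aut(N)}(\eta)$. We restrict it to $I_G(\eta)$ and induce to $G$.
\end{proof}

The principal character is clearly admissible. Moreover, by \cite[Lemma~4.1]{Hung-et-al}, every non-abelian simple group $S$ has a non-principal irreducible character which extends to a rational-valued character of $\aut(S)$, and which is therefore admissible.

We can now fix the constant of Theorem~\ref{result:fields}. Call a simple group \emph{generic} if it is of Lie type and satisfies the conclusion of Theorem~\ref{result:simple}. Choose an integer $c \geq \max\{n_0, 6\}$ with the two following properties.
\begin{itemize}
\item If a non-abelian simple group $S$ is neither alternating nor generic, then no prime larger than $c$ divides $\abs{\aut(S)}$.
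\item If $m>c$, at least one third of the primes $p \leq m$ satisfy $\lceil m/2 \rceil < p < m$.
\end{itemize}
This is possible by the Classification, Theorem~\ref{result:simple} and the Prime Number Theorem.

\begin{proposition}
\label{proposition:semisimple}
If $G$ has trivial solvable radical, then $\abs{\pi(G)} \leq 7\,\sigma_{\KK}(G) + c$.
\end{proposition}

\begin{proof}
We can assume $G>1$. Let $m$ be the least integer such that $m \geq c$ and $G$ has no section isomorphic to $\alt(n)$ for $n>m$.

\textbf{Step 1.} At most $4\,\sigma_{\KK}(G)$ prime divisors of $\abs{G}$ are larger than $m$.

Let $N = S_1 \times \dots \times S_k$ be the socle of $G$, and let $B$ be the kernel of the action of $G$ on $\Omega = \{S_1, \dots, S_k\}$. For $j = 0,1,2$, let $\xi_j \in \irr(N)$ have as components the character $\theta_j$ of Theorem~\ref{result:simple} on each generic factor, and the principal character on the other factors. By Lemma~\ref{lemma:subsets}, there exists $\Delta \subseteq \Omega$ such that no prime larger than $m$ divides $\abs{G_{\Delta}:B}$. Let $\xi_3 \in \irr(N)$ have a non-principal admissible component on each factor in $\Delta$, and the principal character elsewhere.

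By Lemma~\ref{lemma:socle}, the four numbers $a_j = \abs{G:I_G(\xi_j)}\,\xi_j(1)$ belong to $\cd_{\KK}(G)$. We claim that every prime divisor $p>m$ of $\abs{G}$ divides one of them. Notice that $p \nmid \abs{\aut(S_i)}$ if $S_i$ is not generic.

If $p$ divides $\abs{N}$, then it divides $a_0a_1a_2$ by Theorem~\ref{result:simple}~a). Suppose that $p$ divides $\abs{B}$ and not $\abs{N}$. Since $B$ embeds in $\aut(S_1) \times \dots \times \aut(S_k)$, Theorem~\ref{result:simple}~b) shows that $I_B(\xi_1)$ is a $p'$-group. Thus, $p$ divides $\abs{B:I_B(\xi_1)}$, which divides $a_1$ because $B \lhd G$. Finally, if $p$ divides $\abs{G:B}$, then it divides $\abs{G:G_{\Delta}}$, which divides $a_3$ because $I_G(\xi_3) \leq G_{\Delta}$.

\textbf{Step 2.} There are at most $3\,\sigma_{\KK}(G)+c$ primes not larger than $m$.

This is clear if $m=c$. Otherwise, $\alt(m)$ is a section of $G$ and, thus, of a composition factor $S$ of $G$. In particular, every prime $p \leq m$ divides $\abs{S}$. Let $\bar{G}$ be the group of automorphisms induced by $G$ on a chief factor which is a direct power of $S$. It has trivial solvable radical, and its socle is isomorphic to that chief factor. By Lemma~\ref{lemma:socle} applied to $\bar{G}$, the degree of any admissible character of $S$ has at most $\sigma_{\KK}(G)$ prime divisors.

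If $S$ is generic, it follows that $\abs{\pi(S)} \leq 3\,\sigma_{\KK}(G)+3$. If $S$ is neither generic nor alternating, then $\abs{\pi(S)} \leq c$. In the remaining case, $S = \alt(m)$ and $\aut(S) = \sym(m)$. Let $h = \lfloor m/2 \rfloor - 1$. The partition $(m-h,1^h)$ is not self-conjugate, so the corresponding rational character of $\sym(m)$ restricts to an admissible character of $S$. Its degree $\binom{m-1}{h}$ is divisible by all the primes $p$ such that $\lceil m/2 \rceil < p < m$. By the choice of $c$, there are at most $3\,\sigma_{\KK}(G)$ primes not larger than $m$.
\end{proof}

\section{Proof of Theorem~\ref{result:fields} and Theorem~\ref{result:degrees}}

We begin with the examples, since they are needed for one implication of Theorem~\ref{result:fields}.

\begin{proof}[Proof of Theorem~\ref{result:degrees}]
a) Let $E$ be a finite field of characteristic $q$ which contains, for each $i$, an element $\varepsilon_i$ of multiplicative order $d_i$. Let $H$ be the cyclic group generated by $x = \op{diag}(\varepsilon_1, \dots, \varepsilon_k)$. Let $V$ be the dual group of $E^k$, so that $\irr(V) = E^k$ as an $H$-module, and consider the metabelian group $G = V \rtimes H$.

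Since $H$ is abelian, every irreducible character of $G$ lying over $\lambda \in E^k$ has degree $\abs{G:I_G(\lambda)}$, by Gallagher's Theorem and the Clifford correspondence. This index is $1$ if $\lambda=0$, and it is $d_i$ if the only non-zero coordinate of $\lambda$ is the $i$-th one.

The group $\gal(\FF(\zeta_{\abs{G}})/\FF)$ acts on $E^k$ as the group of scalars generated by an element $a$ of order $n$ in the prime field. By Lemma~\ref{lemma:split}, an $\FF$-valued irreducible character lies over $\lambda$ if and only if $x^j\lambda = a\lambda$ for some $j \geq 1$. This means that $\varepsilon_i^j = a$ for every $i$ such that $\lambda_i \neq 0$.

If $\lambda$ has a single non-zero coordinate $\lambda_i$, such a $j$ exists because $n \mid d_i$. On the other hand, $\varepsilon_i^j = a$ implies $d_i/\gcd(d_i,j) = n$. Since $p \mid n$, this gives $(d_i)_p = n_p\, j_p$. As the numbers $(d_i)_p$ are pairwise distinct, no value of $j$ can serve for two indices. Therefore, $\cd_{\FF}(G) = \{1, d_1, \dots, d_k\}$.

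b) Let $W$ be the space of column vectors of length $k$ over the field with $q$ elements. Let $H \leq \op{GL}(W)$ be the group of upper triangular matrices whose $i$-th diagonal entry has order dividing $m_i$, for each $i$. It has odd order. Let $z$ be the scalar $-1$, let $V$ be the dual group of $W$, and consider the solvable group $G = V \rtimes (H \times \langle z \rangle)$.

A group of odd order has no non-principal real irreducible character, so the real irreducible characters of $G/V$ are linear. Let $0 \neq \lambda \in W = \irr(V)$, and let $\lambda_i$ be its last non-zero coordinate. The $H$-orbit of $\lambda$ is obtained by multiplying $\lambda_i$ by the $m_i$-th roots of unity and by changing the previous coordinates arbitrarily. It has length $q^{i-1}m_i$, and it does not contain $-\lambda$. Thus, $I_G(\lambda) = V \rtimes I_H(\lambda)$ has index $2q^{i-1}m_i$ in $G$.

With $\hat{\lambda}$ as in Lemma~\ref{lemma:split}, the map $\beta \mapsto (\hat{\lambda}\beta)^G$ is a bijection from $\irr(I_H(\lambda))$ onto $\irr(G \mid \lambda)$. Since $z$ inverts $V$ and centralizes $H$, the complex conjugate of $(\hat{\lambda}\beta)^G$ is $(\hat{\lambda}\bar{\beta})^G$. Hence, $(\hat{\lambda}\beta)^G$ is real if and only if $\beta$ is real, that is, if and only if $\beta$ is principal. So exactly one real irreducible character lies over $\lambda$, and its degree is $2q^{i-1}m_i$.
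\end{proof}

\begin{proof}[Proof of Theorem~\ref{result:fields}]
Assume a), so that $\KK \subseteq \FF$, and let $R$ be the solvable radical of a finite group $G$. A prime in $\rho_{\FF}(G)$ either does not divide $\abs{G:\fit{G}}$, or it divides one of $\abs{R:\fit{G}}$ and $\abs{G:R}$. By Lemma~\ref{lemma:normal_Sylow}, Proposition~\ref{proposition:radical} and Proposition~\ref{proposition:semisimple},
$$ \abs{\rho_{\FF}(G)} \leq \sigma_{\FF}(G) + 10\,\sigma_{\KK}(G) + 7\,\sigma_{\KK}(G/R) + c \leq 18\,\sigma_{\FF}(G) + c. $$
Thus, a) implies b), and clearly b) implies c).

Finally, suppose that $\zeta_q \notin \FF$ for some prime $q$, which is necessarily odd. Let $n = \abs{\FF(\zeta_q):\FF}$ and let $p$ be a prime divisor of $n$. Given $k \geq 1$, choose distinct primes $r_1, \dots, r_k$ not dividing $qn$, and apply Theorem~\ref{result:degrees}~a) with $d_i = np^ir_i$. We obtain a metabelian group $G$ such that
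$$ \sigma_{\FF}(G) = \abs{\pi(n)} + 1 \qquad \text{and} \qquad \abs{\rho_{\FF}(G)} = \abs{\pi(n)} + k. $$
Since $n$ does not depend on $k$, condition c) fails.
\end{proof}

\end{document}
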